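\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{setup}{Setup}

\newcommand{\bara}{\bar{a}}
\newcommand{\barb}{\bar{b}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rc}{RC}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\diag}{diag}
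\DeclareMathOperator{\twr}{twr}
\DeclareMathOperator{\wreath}{wr}
\renewcommand{\wr}{\wreath}

\begin{document}
\title{A reduction theorem for primitive ternary permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a permutation group ternary if its relational complexity is at most $3$. We prove that a finite primitive ternary group is affine, almost simple, or of product type over a ternary almost simple group $H$, and that in the last case either $H$ is exceptional over its socle or the socle of $H$ has point stabilizers of odd order. This extends Wiscons's reduction theorem for binary groups. In contrast with the binary situation, the last case occurs infinitely often. We also find the least relational complexity in seven of the eight O'Nan--Scott types; for twisted wreath products we show that it is $4$ or $5$.
\end{abstract}
\maketitle

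\section{Introduction}

The relational complexity $\rc(G)$ of a permutation group $G$ is the least $r\ge2$ such that two tuples lie in the same $G$-orbit whenever all of their corresponding $r$-subtuples do. The group is \emph{binary} if $\rc(G)=2$, and we call it \emph{ternary} if $\rc(G)\le 3$.

Cherlin \cite{Che00} conjectured a classification of the finite primitive binary groups and proved it for affine groups \cite{Che16}. Wiscons \cite{Wis16} showed that a primitive binary group is affine, almost simple, or of product type over a binary almost simple group that is not $2$-transitive, and Gill, Liebeck and Spiga \cite{GLS22} completed the proof of the conjecture. Wiscons also raised the problem of what can be said under a weaker bound on the complexity. The closest earlier work on this problem is that of Huang and Roney-Dougal \cite{HR26}. They prove that groups of diagonal type have complexity at least $4$ and that this is best possible, and they record a question of Gill asking for bounds in each O'Nan--Scott class.

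We prove a reduction theorem for ternary groups. Following \cite{GMS03}, if $T$ is a transitive normal subgroup of $H\le\sym(Y)$, we say that $(H,T)$ is \emph{exceptional} when the diagonal is the only common orbit of $H$ and $T$ on $Y^2$.

\begin{MainTheorem}\label{thm.A}
Let $G$ be a finite primitive group with $\rc(G)\le3$. Then one of the following holds.
\begin{enumerate}
\item $G$ is affine.
\item $G$ is almost simple.
\item $T^k\le G\le H\wr S_k$ in product action, where $H$ is a primitive ternary almost simple group with socle $T$, and either $(H,T)$ is exceptional or the point stabilizers of $T$ have odd order.
\end{enumerate}
\end{MainTheorem}

Both alternatives in (3) are very restrictive; see \cite{GMS03} and \cite{LS91}. Neither holds for $H=\sym(Y)$, and symmetric groups are the only binary $2$-transitive groups, so Theorem~\ref{thm.A} contains the theorem of \cite{Wis16}.

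By \cite{GLS22}, no binary group falls under (3), and one might expect the same of ternary groups. This is false. Our second theorem shows that case (3) is needed, and that the reduction does not extend to complexity $4$.

\begin{MainTheorem}\label{thm.B}
The least relational complexity of a finite primitive group of each O'Nan--Scott type is as follows.
\begin{center}
\begin{tabular}{lc}
\hline
affine & $2$\\
almost simple & $2$\\
product, over an almost simple group & $3$\\
diagonal, with one minimal normal subgroup & $4$\\
diagonal, with two minimal normal subgroups & $4$\\
product, over a diagonal group with one minimal normal subgroup & $4$\\
product, over a diagonal group with two minimal normal subgroups & $4$\\
regular nonabelian & $4$ or $5$\\
\hline
\end{tabular}
\end{center}
In particular, for every odd prime $p$ there is a primitive group of product type with socle $\SL_2(2^p)^p$ and relational complexity $3$.
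\end{MainTheorem}

The first two rows are classical, and the value $4$ for diagonal type is due to \cite{HR26}. The lower bounds in the last three rows are easy. The main new points are the restriction in Theorem~\ref{thm.A}(3) and the three kinds of examples of product type.

Two questions are left open. We do not know whether a group of regular nonabelian type can have complexity exactly $4$; we show that the smallest such group has complexity $5$. Nor do we know whether Theorem~\ref{thm.A}(3) can occur with $(H,T)$ not exceptional.

\section{Preliminaries}

All groups are finite and act on the right. We write $(X,G)$ for a group $G$ acting faithfully on $X$, and $\bara\sim_K\barb$ if the tuples $\bara$ and $\barb$ lie in the same orbit of $K\le G$. Subscripts on a group denote pointwise stabilizers.

\subsection{Primitive groups}

We use the O'Nan--Scott Theorem in the form of \cite[Section~4.8]{DM96}: a primitive group is of affine, almost simple, regular nonabelian, diagonal, or product type. The groups of product type are described by the following result.

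\begin{fact}[see \cite{Kov89}]\label{fact.Kovacs}
Let $(Y,H)$ be primitive of almost simple or diagonal type, with socle $N$, and let $k\ge2$. Suppose that $N^k\le G\le H\wr S_k$, that $G$ permutes the coordinates of $Y^k$ transitively, and that the stabilizer in $G$ of a coordinate induces $H$ on it. Then $(Y^k,G)$ is primitive of product type with socle $N^k$. Every primitive group of product type arises in this way.
\end{fact}

In this situation we say that $G$ is of product type \emph{over} $H$. We regard an $n$-tuple from $Y^k$ as an $n\times k$ matrix, so that $H^k$ acts on each column separately and $S_k$ permutes the columns.

\subsection{Relational complexity}

Two $n$-tuples are \emph{$r$-equivalent} if their corresponding $r$-subtuples are $G$-conjugate. We write $\bara_{(i)}$ for $\bara$ with its $i$th entry deleted, and $\bara_{(i,j)}$ for $\bara$ with its $i$th and $j$th entries deleted.

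\begin{definition}
Let $n\ge3$. Tuples $\bara,\barb\in X^n$ form a \emph{critical pair} if they are $(n-1)$-equivalent but not $G$-conjugate. Elements $g_1,\dots,g_n\in G$ are \emph{witnesses} for the pair if $g_i$ takes $\bara_{(i)}$ to $\barb_{(i)}$ for each $i$.
\end{definition}

The next observation is standard; compare \cite[Lemma~2.1]{GLoS22}.

\begin{lemma}\label{lem.Critical}
If $\rc(G)>r\ge2$, then there is a critical pair of length $n>r$. In any critical pair the entries of $\bara$ are distinct, and for $i\ne j$ the element $g_ig_j^{-1}$ fixes $\bara_{(i,j)}$ and moves both $a_i$ and $a_j$.
\end{lemma}
\begin{proof}
A shortest pair of $r$-equivalent, nonconjugate tuples is critical. No $g_i$ takes $a_i$ to $b_i$, since otherwise it would take $\bara$ to $\barb$. This gives the claim about $g_ig_j^{-1}$. If $a_i=a_j$, then $b_i=b_j$ by $2$-equivalence, and $g_i$ would take $a_i$ to $b_i$.
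\end{proof}

\begin{lemma}\label{lem.Glue}
If $N\trianglelefteq G$ contains the stabilizer of every pair of distinct points, then $\rc(G)\le\max(3,\rc(N))$.
\end{lemma}
\begin{proof}
Let $r=\max(3,\rc(N))$, and let $\bara,\barb$ be $r$-equivalent tuples with distinct entries. For $i\neq j$, the elements taking $(a_i,a_j)$ to $(b_i,b_j)$ lie in a single coset of $N$. As $r\ge3$, two pairs of indices that meet determine the same coset. Thus all pairs determine the same coset $Ng$. It follows that $\bara^g$ and $\barb$ are $r$-equivalent under $N$, and hence $N$-conjugate.
\end{proof}

\section{Regular nonabelian type}

This section establishes the last row of Theorem~\ref{thm.B}.

\begin{proposition}\label{prop.Regular}
A primitive group of regular nonabelian type has relational complexity at least $4$. The group $A_5\twr A_6$, of degree $60^6$, has relational complexity $5$.
\end{proposition}

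\begin{setup}
Let $G=M\rtimes P$ be primitive with regular socle $M=T_1\times\dots\times T_k$, where the $T_i$ are nonabelian simple. We identify $X$ with $M$, so that $mh$ sends $z$ to $(zm)^h$. The group $N_P(T_1)$ induces every inner automorphism of $T_1$; see \cite{LPS88}. Let $\pi\colon G\to P$ be the projection. An element $g$ taking $(z,z')$ to $(y,y')$ satisfies $(z'z^{-1})^{\pi(g)}=y'y^{-1}$, and $\pi$ maps $G_{z,z'}$ isomorphically onto $C_P(z'z^{-1})$.
\end{setup}

The lower bound can be deduced from \cite{HR26} by restricting to $T_1$, but it also has a short direct proof.

\begin{lemma}\label{lem.RegularLower}
We have $\rc(G)\ge4$.
\end{lemma}
\begin{proof}
For $u,v\in T_1$, the permutation $z\mapsto uzv$ of $T_1$ is induced by an element of $G$. Take noncommuting $x,y\in T_1$, and consider $(1,x,y,xy)$ and $(1,x,y,yx)$. The maps
\[z\mapsto yx^{-1}zy^{-1}x,\qquad z\mapsto yzy^{-1},\qquad z\mapsto x^{-1}zx,\qquad z\mapsto z\]
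take the first tuple to the second apart from the first, second, third and fourth entry, respectively. An element of $G$ fixing $1$, $x$ and $y$ acts as an automorphism of $M$, so it fixes $xy$. Thus the tuples form a critical pair.
\end{proof}

For the rest of the section $G=A_5\twr A_6$; see \cite[Section~4.7]{DM96}. Concretely, $P=A_6$, the factor $T_j$ is a copy of the stabilizer of $j$ in $A_6$, and $h\in P$ acts on $M$ by $(m^h)_{j^h}=h^{-1}m_jh$.

\begin{lemma}\label{lem.RegularUpper}
We have $\rc(G)\le5$.
\end{lemma}
\begin{proof}
Suppose that $\bara,\barb$ is a critical pair of length at least $6$, with witnesses $g_i$, and put $c_{ij}=a_ia_j^{-1}\ne1$. The elements $g_lg_6^{-1}$ for $l=3,4,5$ lie in $G_{a_1,a_2}$. None lies in the subgroup generated by the other two, since it moves a point $a_l$ that they fix. So $K=C_P(c_{12})$ contains three elements with this property. The only subgroups of $A_6$ that do so are isomorphic to $3^2{:}2$, $3^2{:}4$, $S_4$, $A_5$ or $A_6$.

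If the $j$th component of $c_{12}$ is nontrivial, then $K_j$ centralizes it, so $K_j$ is abelian. Among the subgroups just listed, only the transitive copies of $S_4$ have an abelian point stabilizer. Hence $K$ is the stabilizer of a partition of $\{1,\dots,6\}$ into three pairs. Each $K_j$ is then a four-group, so the $j$th component of $c_{12}$ is an involution whose fixed points are $j$ and its partner.

The same applies to $c_{23}$ and $c_{13}=c_{12}c_{23}$. In each coordinate the three involutions therefore lie in a common four-group of $A_5$, and so have the same fixed points. Thus the three partitions coincide, and $C_P(c_{12})=C_P(c_{13})$. This gives $G_{a_1,a_2}=G_{a_1,a_3}$, whereas $g_3g_6^{-1}$ fixes $a_1$ and $a_2$ and moves $a_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Regular}]
It remains to find a critical pair of length $5$ for $A_5\twr A_6$. Let $r=(456)$, and read the coordinates $j=1,2,3$ modulo $3$. For a function $f\colon\F_3\to\F_3$, let $[f]\in M$ have component $r^{f(j)}$ for $j\le 3$ and trivial component for $j>3$. Put
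\[e=[1],\qquad w=\bigl((23)(45),\,(13)(45),\,(12)(45),\,1,\,1,\,1\bigr),\]
and for $c\in\F_3^5$ put
\[\bara(c)=\bigl([c_1],\ [j+c_2],\ [2j+c_3],\ we^{c_4},\ we^{c_5}\bigr).\]
The elements $e\in M$ and $r,(123)\in P$ permute these tuples. They add to $c$ the vectors $(1,1,1,1,1)$, $(0,0,0,2,2)$ and $(0,2,1,0,0)$, respectively. The element $(12)(45)\in P$ sends $\bara(c)$ to $\bara(-c)$. Hence $\bara(c)\sim_G\bara(c')$ whenever $I(c)=\pm I(c')$, where
\[I(c)=(c_1+c_2+c_3,\ c_4-c_5).\]

Take $c=(1,0,0,1,0)$ and $c'=(1,0,0,2,0)$, so that $I(c)=(1,1)$ and $I(c')=(1,-1)$. By changing any one prescribed coordinate of $c$ we can arrange that $I(c)=\pm I(c')$. So $\bara(c)$ and $\bara(c')$ are $4$-equivalent.

Suppose that $g$ takes $\bara(c)$ to $\bara(c')$. From the first three entries, $\pi(g)$ centralizes $[1-j]$, $[1-2j]$ and $[j]$. Their supports are the three $2$-subsets of $\{1,2,3\}$, so $\pi(g)\in\langle r\rangle$. From the last two entries, $\pi(g)$ inverts $e$. This is impossible, as $r$ centralizes $e$.
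\end{proof}

\section{Diagonal type}

Here we rely on the following theorem. It includes the groups with two minimal normal subgroups.

\begin{fact}[{\cite[Theorem~2]{HR26}}]\label{fact.HR}
Every primitive group of diagonal type has relational complexity at least $4$.
\end{fact}

We record some groups that attain this bound, in the form needed in Section~\ref{sec.Examples}.

\begin{setup}
Let $T=A_5$ and $m\ge2$, and let $N=T^m$ act on the set $Y$ of right cosets of its diagonal subgroup. We write points of $Y$ as $[t_1,\dots,t_m]$.
\end{setup}

\begin{lemma}\label{lem.Four}
Let $\alpha,\beta\in Y^n$ with $n\ge5$. If $\alpha_{(i)}\sim_N\beta_{(i)}$ for $i=1,2,3,4$, then $\alpha\sim_N\beta$. In particular, $\rc(N)\le4$.
\end{lemma}
\begin{proof}
Let $h_i\in N$ take $\alpha_{(i)}$ to $\beta_{(i)}$, and suppose that no $h_i$ takes $\alpha$ to $\beta$. The elements $h_ih_4^{-1}$ for $i=1,2,3$ show that
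\[N_{\alpha_5}>N_{\alpha_5,\alpha_1}>N_{\alpha_5,\alpha_1,\alpha_2}>N_{\alpha_5,\alpha_1,\alpha_2,\alpha_3}.\]
We may assume that $\alpha_5=[1,\dots,1]$. Its stabilizer is $T$, and the stabilizer in $T$ of $[1,t_2,\dots,t_m]$ is $C_T(t_2,\dots,t_m)$. So we have a chain of four centralizers in $A_5$. This is impossible, since a centralizer in $A_5$ is $A_5$, a Sylow subgroup, or trivial.
\end{proof}

\begin{example}\label{ex.Diagonal}
If $m=2$, then $N$ is primitive with two minimal normal subgroups, and $\rc(N)=4$.

Now let $m\ge7$ be prime, let $\varphi$ permute the $m$ coordinates cyclically, and put $H=N\langle\varphi\rangle$. Then $H$ is primitive with one minimal normal subgroup \cite[Theorem~4.5A]{DM96}. If $\varphi$ fixes $[t_1,\dots,t_m]$, then there is $u\in T$ with $t_{i+1}=ut_i$ for all $i$ modulo $m$. This forces $u^m=1$, so $u=1$. Thus $\varphi$ has just one fixed point. By Sylow's theorem, a subgroup of $H$ not contained in $N$ contains a conjugate of $\varphi$. Hence $N$ contains all two-point stabilizers of $H$, and $\rc(H)=4$ by Lemmas~\ref{lem.Glue} and~\ref{lem.Four} and Fact~\ref{fact.HR}.
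\end{example}

\section{Product type}

We begin with a known inequality.

\begin{fact}[{\cite[Section~5]{Wis16}, after \cite[Theorem~1]{CMS96}}]\label{fact.Component}
If $G$ is primitive of product type over $H$, then $\rc(G)\ge\rc(H)$.
\end{fact}

By Fact~\ref{fact.HR}, a ternary group of product type must therefore be a group over an almost simple group. The following proposition deals with this case.

\begin{proposition}\label{prop.Product}
Let $G$ be a primitive ternary group of product type over an almost simple group $(Y,H)$ with socle $T$. Then either $(H,T)$ is exceptional or the point stabilizers of $T$ have odd order.
\end{proposition}

\begin{setup}
Let $T^k\le G\le H\wr S_k$ be as in the proposition, and assume that $(H,T)$ is not exceptional. Fix a nondiagonal orbit $\Delta$ of $H$ on $Y^2$ that is also a $T$-orbit. Fix $w\in Y$ and put $x=(w,\dots,w)$, so that $G=T^kG_x$ and $G_x\le H_w\wr S_k$. For $\ell\le k$, we identify $Y^\ell$ with the set of points whose last $k-\ell$ coordinates equal $w$.
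\end{setup}

The proof has two parts. We first show that $G$ contains an element acting as a pure cyclic permutation on some of the coordinates. We then use this element to build a critical pair of length $4$.

\begin{lemma}\label{lem.Shift}
After conjugating $G$ in $H_w\wr S_k$, there are $\ell\ge2$ and $\sigma\in G$ such that $\sigma$ acts on $Y^\ell$ by $(y_1,\dots,y_\ell)\mapsto(y_\ell,y_1,\dots,y_{\ell-1})$.
\end{lemma}
\begin{proof}
Let $\sigma=(h_1,\dots,h_k)\tau\in G_x$, and let $(i_1\,\dots\,i_\ell)$ be a cycle of $\tau$ with $\ell\ge2$. Such elements exist because $G_x$ is transitive on the coordinates. Call $h=h_{i_1}\cdots h_{i_\ell}\in H_w$ the \emph{cycle product}. After conjugating in $H_w\wr S_k$, we may assume that $\sigma$ acts on $Y^\ell$ by
\[(y_1,\dots,y_\ell)\mapsto(y_\ell^h,y_1,\dots,y_{\ell-1}).\]
So it suffices to find a cycle product equal to $1$.

For $h\in H_w$, let $F(h)$ be the union of the $T_w$-orbits on $Y$ that $h$ preserves. This set contains $\fix(h)$ and $\Delta(w)$. Choose $\sigma$ and the cycle so that $|F(h)|$ is as large as possible, and normalize them as above. Put $F=F(h)$, and let $K$ be the pointwise stabilizer of $F$ in $H_w$. Note that $h$ normalizes $K$.

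For $i\le\ell$ and $y\in F\setminus\{w\}$, let $x_i(y)$ be $x$ with its $i$th coordinate replaced by $y$. Define a map $f$ on these points and $x$ by
\[f(x)=x,\qquad f(x_1(y))=x_1(y^h),\qquad f(x_i(y))=x_i(y)\quad(i\ne1).\]
On any three points, $f$ agrees with an element of $G$. Indeed, if at most one of them has the form $x_1(y)$, we use an element of $T_w$ acting in the first coordinate. Otherwise at most one has the form $x_i(y)$ with $i\ne1$. In that case we apply $\sigma^\ell$, which acts as $h$ in each of the first $\ell$ coordinates, and then correct the $i$th coordinate by an element of $T_w$.

As $G$ is ternary, $f$ is induced by some $\rho\in G_x$. Since $F\neq\{w\}$, the element $\rho$ preserves each of the first $\ell$ coordinates. Its components there satisfy $\rho_1\in Kh$ and $\rho_2,\dots,\rho_\ell\in K$. Thus $\rho^{-1}\sigma$ has the cycle $(1\,\dots\,\ell)$, with cycle product
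\[h'=\rho_1^{-1}\cdots\rho_\ell^{-1}h\in K.\]
Now $F\subseteq\fix(h')\subseteq F(h')$, so all three sets are equal by maximality.

Let $R$ be the union of the $T$-orbits on $Y^2$ that $h'$ preserves, and let $R(y)=\{z:(y,z)\in R\}$. Since $T$ is transitive, all the sets $R(y)$ have the same size as $R(w)=F(h')=\fix(h')$. If $y\in\fix(h')$, then $\fix(h')\subseteq R(y)$. So equality holds, and $\Delta(y)\subseteq R(y)=\fix(h')$. The digraph $\Delta$ is strongly connected because $H$ is primitive. Hence $\fix(h')=Y$, and $h'=1$.
\end{proof}

From now on $\ell$ and $\sigma$ are as in Lemma~\ref{lem.Shift}. We display only the first $\ell$ columns of a matrix; the remaining columns are constant.

\begin{definition}
A \emph{crossing} is a tuple $(u,u',v,v')\in Y^4$ with $u\ne u'$ and $v\ne v'$ such that
\[(u,u',v)\sim_T(u,u',v')\quad\text{and}\quad(u,v,v')\sim_T(u',v,v').\]
\end{definition}

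The next argument is a variant of the one used for $H=\sym(Y)$ in \cite[Section~5]{Wis16}.

\begin{lemma}\label{lem.NoCrossing}
There is no crossing.
\end{lemma}
\begin{proof}
Given a crossing, form the matrices
\[A=\begin{pmatrix}u&u&u&\cdots&u\\u'&u&u&\cdots&u\\v&v&v&\cdots&v\\v'&v&v&\cdots&v\end{pmatrix},\qquad
B=\begin{pmatrix}u&u&u&\cdots&u\\u'&u&u&\cdots&u\\v&v&v&\cdots&v\\v&v'&v&\cdots&v\end{pmatrix}.\]
If the third or fourth row is deleted, then corresponding columns of $A$ and $B$ are $T$-conjugate. If the first or second row is deleted, then corresponding columns of $A^\sigma$ and $B$ are $T$-conjugate. Thus $A$ and $B$ are $3$-equivalent. However, $A$ has a column in which the first two entries differ and the last two entries differ, and $B$ has no such column. So $A$ and $B$ are not $G$-conjugate, a contradiction.
\end{proof}

To produce crossings we consider involutions with the largest number of fixed points. Such elements are used in a similar way for binary actions by Gill and Guillot \cite{GG23}.

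\begin{fact}[\cite{Asc73,Ben71}]\label{fact.Bender}
Let $D$ be a nonempty normal set of involutions in a nonabelian simple group $T$. Suppose that the product of any two distinct commuting elements of $D$ lies in $D$, and that the commuting graph on $D$ is disconnected. Then $T$ has a strongly embedded subgroup. Hence $T$ is $\SL_2(q)$, $\Sz(q)$ or $\PSU_3(q)$, where $q\ge4$ is a power of $2$.
\end{fact}

\begin{lemma}\label{lem.Suzuki}
If $|T_w|$ is even, then $T$ is a Suzuki group $\Sz(q)$ in its $2$-transitive action on $q^2+1$ points.
\end{lemma}
\begin{proof}
If $g,h\in T$ commute, then one of $\fix(g)$ and $\fix(h)$ contains the other. For otherwise we may take $u\in\fix(g)\setminus\fix(h)$ and $v\in\fix(h)\setminus\fix(g)$, and then $(u,u^h,v,v^g)$ is a crossing.

Let $D$ be the set of involutions of $T$ with the largest number of fixed points. This number is positive. Distinct commuting elements of $D$ have the same fixed points, so their product lies in $D$. The commuting graph on $D$ is disconnected, since otherwise $T=\langle D\rangle$ would fix a point. So $T$ is one of the groups in Fact~\ref{fact.Bender}.

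In these groups all involutions are conjugate, and the involutions of a Sylow $2$-subgroup are the nontrivial elements of its center, which has order $q$. Call these centers \emph{root groups}. By the previous paragraph, $T_w$ contains each root group that it meets nontrivially. Let $E$ be the subgroup generated by the involutions of $T_w$. Then $E\trianglelefteq H_w$ and $H_w$ is maximal in $H$, so $T_w=N_T(E)$.

Suppose that $E$ contains two root groups. We use the known subgroup structure of $T$; see \cite{Suz62} and \cite{Har25}. In $\SL_2(q)$ and $\Sz(q)$, two root groups generate $T$. In $\PSU_3(q)$ they generate a copy of $\SL_2(q)$, whose only maximal overgroup is the stabilizer of a nonisotropic point. So $T=\PSU_3(q)$ and $Y$ is the set of nonisotropic points. Take an orthonormal basis $e_1,e_2,e_3$ and a scalar $\lambda$ of order $q+1$, and let
\[g=\diag(\lambda^{-2},\lambda,\lambda),\qquad h=\diag(\lambda,\lambda^{-2},\lambda).\]
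The element $g$ fixes all $q^2-q$ nonisotropic points of $\langle e_2,e_3\rangle$, and $h$ fixes only two of them. The same holds with the roles of $g$ and $h$ reversed on $\langle e_1,e_3\rangle$. As $g$ and $h$ commute, this contradicts the first paragraph.

Thus $E$ is a root group, $T_w$ is a Borel subgroup, and the action is the natural $2$-transitive one. If $T$ is $\SL_2(q)$ or $\PSU_3(q)$, then a subgroup $\SL_2(q)$ acts $3$-transitively on some $q+1$ points, and any four of these form a crossing. Hence $T=\Sz(q)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Product}]
Suppose that $|T_w|$ is even. By Lemma~\ref{lem.Suzuki}, $T=\Sz(q)$ acts on $q^2+1$ points, where $q=2^f$ with $f\ge3$ odd. We find a critical pair by counting.

Recall the following from \cite{Suz62}. The group $L=\aut(T)=T\rtimes C_f$ acts on $Y$ and contains $H$. Only the identity of $T$ fixes three points, and $T_a$ is a Frobenius group on $Y\setminus\{a\}$ with complements of order $q-1$. In the usual coordinates $Y=\{\infty\}\cup\F_q^2$, field automorphisms act coordinatewise, and $T_{\infty,0}$ acts by $(s,t)\mapsto(\lambda s,\lambda^{1+\theta}t)$, where $\theta$ is the automorphism of $\F_q$ whose square is the Frobenius map.

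So the $T$-orbits on triples of distinct points are indexed by $t/s^{1+\theta}\in\F_q\cup\{\infty\}$, compatibly with field automorphisms. There are at least two irreducible polynomials of degree $f$ over $\F_2$. Hence $L$ has at least two regular orbits on such triples.

Let $\mathcal S$ be the set of tuples $(a,b,c,d,d')$ of distinct points such that
\[L_{a,b,d}=1,\qquad(a,b,d)\sim_T(a,b,d'),\qquad(a,c,d)\sim_T(a,c,d').\]
Given $(a,b,d)$, there are $q-2$ choices for $d'$. Exactly $q-1$ elements of $T_a$ take $d$ to $d'$. One of them lies in the Frobenius kernel, and each of the others fixes exactly one further point. These $q-2$ points are distinct, and one of them is $b$, so there are $q-3$ choices for $c$. Thus $L$ has at least $2(q-2)(q-3)$ orbits on $\mathcal S$.

Send each member of $\mathcal S$ to the pair of $T$-orbits of $(b,c,d)$ and $(b,c,d')$. This map is $L$-equivariant. The number of $L$-orbits on pairs of $T$-orbits is at most $(q+1)^2$, and it is $33$ when $q=8$. In every case this number is less than $2(q-2)(q-3)$. So there are two members of $\mathcal S$ that have the same image but are not $L$-conjugate.

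Let the first be $(a,b,c,d,d')$, and put
\[\alpha=(a,b,c,d),\qquad\alpha'=(a,b,c,d'),\qquad\varepsilon=(b,b,c,d).\]
Define $\beta$ and $\beta'$ in the same way from the second. Consider the matrices with columns
\[A=(\alpha',\beta,\varepsilon,\dots,\varepsilon),\qquad B=(\alpha,\beta',\varepsilon,\dots,\varepsilon).\]
If the second, third or fourth row is deleted, then corresponding columns of $A$ and $B$ are $T$-conjugate. If the first row is deleted, then the same holds for $A^\sigma$ and $B$. So $A$ and $B$ are $3$-equivalent, and hence $G$-conjugate.

Only the first two columns have four distinct entries. Therefore either $\alpha'\sim_H\alpha$, or both $\alpha\sim_H\beta$ and $\alpha'\sim_H\beta'$.

In the first case, an element taking $\alpha'$ to $\alpha$ lies in $T$, because $(a,b,d')\sim_T(a,b,d)$ and $L_{a,b,d}=1$. It fixes $a$, $b$ and $c$, so it is trivial. This contradicts $d\ne d'$.

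In the second case, write $\beta=\alpha^h$ and $\beta'=(\alpha')^{h'}$. Deleting the third entries gives
\[(a,b,d)^h\sim_T(a,b,d')^{h'}\sim_T(a,b,d)^{h'},\]
so $h'h^{-1}\in T$. This element fixes $a$, $b$ and $c$, so $h=h'$. Then our two members of $\mathcal S$ are conjugate, a final contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.A}]
Regular nonabelian type is excluded by Lemma~\ref{lem.RegularLower}, and diagonal type by Fact~\ref{fact.HR}. If $G$ is of product type over $H$, then $H$ is ternary by Fact~\ref{fact.Component}, so $H$ is almost simple. Now apply Proposition~\ref{prop.Product}.
\end{proof}

\begin{remark}
Nonexceptionality was used only to prove Lemma~\ref{lem.Shift}, and the conclusion of that lemma is automatic for a full wreath product. So a primitive group $H\wr P$ of product type is never ternary when $|T_w|$ is even.
\end{remark}

\section{Groups of product type with small complexity}\label{sec.Examples}

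We now construct the examples that complete Theorem~\ref{thm.B}.

\begin{proposition}\label{prop.Examples}
\leavevmode
\begin{enumerate}
\item For every odd prime $p$, there is a primitive group of relational complexity $3$ that is of product type over $\SL_2(2^p)\rtimes C_p$.
\item For every prime $p\ge7$, there is a primitive group of relational complexity $4$ that is of product type over the diagonal group $A_5\wr C_p$.
\item There is a primitive group of degree $3600$ and relational complexity $4$ that is of product type over a diagonal group with two minimal normal subgroups.
\end{enumerate}
\end{proposition}

In all three cases we twist the cyclic permutation of the coordinates by an outer automorphism.

\begin{setup}
Let $(Y,H)$ be primitive of almost simple or diagonal type with socle $N$, and suppose that $H=N\langle\varphi\rangle$ with $|H:N|=p$ prime. Put $X=Y^p$, $M=N^p$ and $G=M\langle\sigma\rangle$, where
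\[(y_1,\dots,y_p)^\sigma=(y_p^\varphi,y_1,\dots,y_{p-1}).\]
Then $\sigma^p=(\varphi,\dots,\varphi)$, so $G/M$ is cyclic of order $p^2$. By Fact~\ref{fact.Kovacs}, $G$ is primitive of product type over $H$.
\end{setup}

\begin{lemma}\label{lem.Twist}
If $N$ contains every two-point stabilizer of $H$, then $\rc(G)\le\max(3,\rc(N))$.
\end{lemma}
\begin{proof}
A subgroup of $G$ not contained in $M$ meets $\sigma^pM=(\varphi N)^p$. No element of this coset fixes two points of $X$, since no element of $\varphi N$ fixes two points of $Y$. So $M$ contains every two-point stabilizer of $G$. Working one column at a time, we see that $\rc(M)\le\rc(N)$. Now apply Lemma~\ref{lem.Glue}.
\end{proof}

For part (1) we use one of the exceptional actions from \cite{GMS03}. Let $p$ be an odd prime, $q=2^p$ and $N=\SL_2(q)$. Let $Y$ be the set of pairs $\{z,z^q\}$ with $z\in\F_{q^2}\setminus\F_q$, on which $N$ acts by fractional linear maps. The point stabilizer is dihedral of order $2(q+1)$, and it is maximal in $N$. Let $\varphi$ be induced by $z\mapsto z^2$; it has order $p$ on $Y$. The relational complexity of the primitive actions of $\mathrm{PSL}_2(q)$ is studied in \cite{Hud26}; we include the short argument that we need.

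\begin{lemma}\label{lem.SL2}
In this action $\rc(N)\le3$, and $N$ contains every two-point stabilizer of $H=N\langle\varphi\rangle$.
\end{lemma}
\begin{proof}
A nontrivial element of odd order in $N$ fixes at most one point of $Y$, since it fixes at most two points of the projective line over $\F_{q^2}$. So a nontrivial element of $N$ that fixes two points of $Y$ is an involution.

Suppose that $N$ has a critical pair of length at least $4$. By Lemma~\ref{lem.Critical}, the elements $g_1g_2^{-1}$, $g_2g_3^{-1}$ and $g_1g_3^{-1}$ are involutions in $N_{a_4}$. The third is the product of the first two, so they generate a four-group. As $4\nmid2(q+1)$, this is impossible.

A pair $\{z,z^q\}$ is fixed by $\varphi$ exactly when the minimal polynomial of $z$ over $\F_q$ has coefficients in $\F_2$. Thus $\F_4\setminus\F_2$ is the only fixed point of $\varphi$. If $p\ge5$, then $|N|\equiv6\pmod p$, so $\langle\varphi\rangle$ is a Sylow subgroup of $H$. A subgroup not contained in $N$ then contains a conjugate of $\varphi$, and so fixes at most one point.

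If $p=3$, then $H=\mathrm{P\Gamma L}_2(8)$ has order $1512$ and is $2$-transitive on the $28$ points of $Y$. Its two-point stabilizers have order $2$, so they lie in $N$.
\end{proof}

For part (3), let $Y=A_5$, and let $N=A_5\times A_5$ act by left and right multiplication. Let $\varphi$ be conjugation by a transposition, so that $p=2$ and the stabilizer in $H$ of $1\in Y$ is $S_5$. Lemma~\ref{lem.Twist} does not apply here.

Call a tuple from $Y$ \emph{odd} if it is fixed by an element of $H\setminus N$. A tuple with an entry equal to $1$ is odd exactly when its entries all commute with some transposition. Equivalently, its entries lie in a subgroup of $A_5$ isomorphic to $S_3$.

\begin{lemma}\label{lem.Odd}
Let $\alpha$ be a tuple from $Y$ of length at least $4$. If $\alpha_{(i)}$ is odd for three values of $i$, then $\alpha$ is odd.
\end{lemma}
\begin{proof}
Translate $\alpha$ so that its entry in some fourth position is $1$. This entry, together with any two others, lies in one of the three odd subtuples. So any two entries commute with a common transposition.

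In particular, each nontrivial entry is a $3$-cycle or an involution. A $3$-cycle commutes with exactly one transposition, and an involution commutes with exactly two, which are disjoint. We thus have a pairwise intersecting family of sets of size $1$ or $2$. It has a common member unless it contains three sets of the form $\{s,t\},\{t,u\},\{s,u\}$. That would require three disjoint transpositions in $S_5$.
\end{proof}

\begin{lemma}\label{lem.Holomorph}
For this choice of $(Y,H)$ we have $\rc(G)\le4$.
\end{lemma}
\begin{proof}
Put $B=M\langle\sigma^2\rangle$, so that $M<B<G$ and $B\setminus M=(H\setminus N)^2$. Call a tuple from $X$ odd if both of its columns are odd. As $G/M$ is cyclic of order $4$, this happens exactly when the tuple is fixed by an element of $G\setminus M$, and then it is also fixed by an element of $B\setminus M$.

Suppose that $\bara,\barb$ is a critical pair of length $n\ge5$, with witnesses $g_1,\dots,g_n$. For any choice of witnesses,
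\begin{equation}\label{eq.Three}
\text{no coset of $M$ contains four of the $g_i$.}
\end{equation}
Indeed, if $Mg$ contained four of them, then Lemma~\ref{lem.Four}, applied to each column, would give $\bara^g\sim_M\barb$.

We claim that the witnesses can be chosen so that any two in the same coset of $B$ lie in the same coset of $M$. Suppose that $g_sg_t^{-1}\in B\setminus M$. Let $U=\{i:g_i\in Mg_s\}$, and let $W$ be its complement. For $i\in U$ and $j\in W$, the tuple $\bara_{(i,j)}$ is fixed by $g_ig_j^{-1}\notin M$, so it is odd. One of $U$ and $W$ has at least three elements, so by Lemma~\ref{lem.Odd} one of $\bara_{(t)}$ and $\bara_{(s)}$ is odd.

Thus, within a given coset of $B$, the witnesses $g_i$ with $\bara_{(i)}$ not odd lie in a single coset of $M$. If $\bara_{(i)}$ is odd, then $g_i$ may be replaced by a witness in either of the two cosets of $M$ in $Bg_i$. The claim follows.

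By \eqref{eq.Three}, we may now renumber so that $g_1,g_2,g_3$ lie in one coset of $M$, while $g_4,g_5$ lie in another, with $g_1g_5^{-1}\notin B$. We may also translate $\bara$ so that $a_1=(1,1)$.

For $i\le3$, the tuple $\bara_{(i,5)}$ is fixed by $g_ig_5^{-1}$, which interchanges the two coordinates. So it is odd, and its two columns are $H$-conjugate. By Lemma~\ref{lem.Odd}, $\bara_{(5)}$ is odd. Any two rows of $\bara_{(5)}$ lie in some $\bara_{(i,5)}$ with $i\le 3$, and the rows are distinct. It follows that each column of $\bara_{(5)}$ consists of distinct elements of a subgroup isomorphic to $S_3$, and that the two entries in each row have the same order.

The element $g_4g_5^{-1}\in M$ fixes $a_1$, so it acts on each coordinate by an inner automorphism of $A_5$. In some column of $\bara_{(5)}$ it moves the fourth entry and fixes the other $n-2\ge3$ entries. Centralizers of nontrivial elements of $A_5$ are abelian, so these $n-2$ entries are distinct commuting elements of $S_3$. Hence $n=5$, and the column is $(1,u,u^{-1},v)$, where $u$ has order $3$ and $v$ is an involution inverting $u$. Comparing orders, we see that the other column has the same form.

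There are $60$ such pairs $(u,v)$, and $A_5$ permutes them regularly. So $\bara_{(5)}$ is $M$-conjugate to a tuple whose two columns are equal and fixed by $\varphi$. Such a tuple is fixed by $\sigma$. Therefore the stabilizer of $\bara_{(5)}$ meets every coset of $M$, and we may replace $g_5$ by a witness in $Mg_1$. This contradicts \eqref{eq.Three}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.Examples}]
For (1), Lemmas~\ref{lem.Twist} and~\ref{lem.SL2} give $\rc(G)\le3$, and no primitive group of product type is binary \cite{GLS22}. For (2), take $H$ from Example~\ref{ex.Diagonal} with $m=p$; Lemmas~\ref{lem.Four} and~\ref{lem.Twist} give $\rc(G)\le4$. For (3), use Lemma~\ref{lem.Holomorph}. In both (2) and (3), Facts~\ref{fact.HR} and~\ref{fact.Component} give $\rc(G)\ge4$.
\end{proof}

When $p=3$, the group in part (1) has degree $28^3$ and $H$ is $2$-transitive. So the condition ``not $2$-transitive'' from \cite{Wis16} cannot be kept in Theorem~\ref{thm.A}.

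\begin{proof}[Proof of Theorem~\ref{thm.B}]
Cyclic groups of prime order and symmetric groups in their natural actions are binary, which gives the first two rows. The lower bound $3$ in the third row comes from \cite{GLS22}, and the lower bounds $4$ come from Theorem~\ref{thm.A}. The upper bounds come from Example~\ref{ex.Diagonal} and Propositions~\ref{prop.Regular} and~\ref{prop.Examples}.
\end{proof}

\end{document}
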